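# Localization and Collapse of a Self-Avoiding Polymer with Internal Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the size of a Gaussian chain of $N$ hard-sphere monomers with $M$ quenched random constraints of arbitrary stiffness. The bounds agree to within constant factors for nearly ideal chains, and at all concentrations above one monomer per cubed bond length. For an ideal chain, hard constraints and soft constraints of any fixed range both give $R_G^2\asymp N/M$, so localization requires $M\asymp N$. With excluded volume in three dimensions, the Flory law $R\asymp N^{3/5}M^{-2/5}$ is exact in this concentration range, until melt density is reached at $M\asymp N^{2/3}$.

PACS numbers: 82.35.+t, 36.20.-r, 61.41.+e

Bryngelson and Thirumalai (BT) [1] argued that an ideal chain of $N$ monomers is localized by $M\sim N/\log N$ soft, randomly placed distance constraints. Kantor and Kardar (KK) [2] showed that with hard constraints the mean-squared end-to-end distance is at least of order $N/M$. In reply, BT [3] proposed that the two kinds of constraint may fall in different universality classes, and questioned the end-to-end distance as a test of localization. They also observed that their threshold corresponds to $R_G^2\sim\log N$, if the radius of gyration of their model is *assumed* to obey $R_G^2\propto N/M$. Here we prove this law and find how soft the constraints must be for it to change. Our main result goes further, and gives the size of the chain when its monomers are hard spheres.

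What is known beyond the bound of KK rests on numerics and approximations. Solf and Vilgis [4] found the scaling regimes of the ideal chain by numerical calculation and scaling arguments, and a related small-world model has been treated perturbatively [5]. For a self-avoiding chain, KK [6] conjectured $R\sim(N/M)^\nu$. This would give collapse at $M\sim N^{0.43}$ in three dimensions, although they left open whether so few links suffice. Vilgis [7] made Flory estimates, which give the exponents of $R_F$ and $M_c$ below in the soft and hard limits. Those exponents are due to him. We know of no earlier proof of them in any regime. The theorem below supplies one, uniformly across the crossovers and into the dense regime beyond $M_c$.

We take $d\ge3$ and measure lengths in units of the bond length. The monomers lie at $x_1,\dots,x_N\in\mathbb R^d$. We choose $M$ disjoint pairs uniformly at random and join them permanently by links of range $b$:

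$$H=\frac12\sum_{i=1}^{N-1}|x_{i+1}-x_i|^2+\frac1{2b^2}\sum_{\text{links }\{i,j\}}|x_i-x_j|^2. \tag{1}$$

Let $P_0$ be the Gaussian measure with weight $e^{-H}$, modulo translations. Hard constraints are the limit $b\to0$. Let $E$ be the event that no two monomers, other than linked partners, are closer than $\sigma$, where $0\le\sigma\le1$. Thermal averages $\langle\cdot\rangle$ refer to $P=P_0(\,\cdot\mid E)$. We measure size by the mean distance between monomers,

$$R=N^{-2}\sum_{i,j}|x_i-x_j|, \tag{2}$$

which is a seminorm and satisfies $R^2\le2R_G^2$. Define

$$s=\frac NM,\qquad T=s+b\sqrt s,\qquad R_F=(\sigma^dNT^2)^{1/(d+2)},\qquad R_*=\max\{\sqrt T,\ R_F,\ \sigma N^{1/d}\}. \tag{3}$$

**Theorem.** *For every $\epsilon>0$ there are positive constants $c,C,M_0$, depending only on $d$ and $\epsilon$, with the following property. Whenever $M\ge M_0$ and $T\le N$, the bounds below hold with probability at least $1-\epsilon$ over the links. If $\sigma^{d/2}T\le\max(\sqrt T,N^{1/d})$, then*

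$$cR_*\le\langle R\rangle\le CR_*. \tag{4}$$

*Otherwise*

$$cN^{1/d}\le\langle R\rangle\le C\sigma^{d/2}T. \tag{5}$$

*For $\sigma=0$ we also have*

$$cT\le\langle R_G^2\rangle\le CT. \tag{6}$$

Equation (6) answers the question raised in [3]. Soft and hard constraints give the same order of size precisely when $b^2=O(N/M)$, and this includes every fixed $b$. At $M=N/\log N$ we do have $R_G^2\asymp\log N$, but the same law holds on both sides of that value.

With excluded volume, let $\varphi=\sigma^dN/\langle R\rangle^d$ be the volume fraction and put $u=\sigma N^{1/d}/T$. The theorem gives $\varphi\asymp1$ for $u\ge1$, and $\varphi\le C\max(u^{2d/(d+2)},\sigma^d)$ for $u<1$. For fixed $\sigma$ and large $N$, it gives $\varphi\asymp u^{2d/(d+2)}$ whenever the right side lies between $\sigma^d$ and 1. Melt density is therefore reached at

$$M_c\asymp\frac{N^{1-1/d}}{\sigma}+\frac{b^2N^{1-2/d}}{\sigma^2}. \tag{7}$$

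If $\sigma\to0$, however slowly, then $\varphi$ stays bounded away from zero if and only if $M/M_c$ does. In particular, $N^{0.43}$ links cannot bring a thin chain to melt density.

We now prove the theorem. No constant will depend on $b$, so we take $b>0$ and obtain $b=0$ by continuity. The constants $c,C$ may change from line to line. Put

$$\bar R=\max(R_*,\sigma^{d/2}T),\qquad F=N\bar R^2/T^2\ge N/T\ge1.$$

The length $R_F$ lies between $\sigma^{d/2}T$ and $N^{1/d}$. Hence $\bar R=R_*$ in case (4), and $\bar R=\sigma^{d/2}T$ in case (5). As in other work on self-repelling walks [8], we compare a lower bound on the partition function with estimates for the unperturbed measure. We will show that, outside a set of link arrangements of small probability,

$$R(x)^2\le CT^2H(x)/N\quad\text{for all }x, \tag{8}$$

$$P_0(R\le\eta\sqrt T)\le(C\eta)^{cN/T}\quad\text{for }C\eta<1, \tag{9}$$

$$P_0(E,\ R\le r)\le e^{-cN}+e^{-c\sigma^dN^2/r^d}\quad\text{for }1\le r\le cN^{1/d}, \tag{10}$$

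$$P_0(E)\ge e^{-CF}. \tag{11}$$

These estimates give the upper bounds in (4) and (5) as follows. Under $P_0$, let $\bar x$ be the conditional mean of $x$ given every $\lceil T\rceil$-th monomer, starting from the first. Each coordinate of $x_i-\bar x_i$ has variance at most $T$. By equipartition, $H(\bar x)$ has mean at most $dN/2T$. Thus (8) shows that $R$ has mean at most $C\sqrt T$ under $P_0$. It also shows that $R$ is a Lipschitz function of the underlying standard Gaussian variables, with constant $CT/\sqrt N$. Gaussian concentration [9] and (11) now give

$$P(R>C\sqrt T+t\bar R)\le e^{(C-ct^2)F},$$

so $\langle R\rangle\le C\bar R$.

For the lower bounds we use three arguments. First, on $E$ a ball of radius $r$ holds at most $2(1+2r/\sigma)^d$ monomers, so $R\ge c\sigma N^{1/d}$. This settles the case $\bar R=\sigma N^{1/d}$. Second, suppose that $\bar R$ is at most a constant times $\sqrt T$. Then $F\le CN/T$, and (9) and (11) give $P(R\le\eta\sqrt T)\le1/2$ for small $\eta$. Hence $\langle R\rangle\ge c\bar R$.

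In the remaining cases $\bar R$ equals $R_F$ or $\sigma^{d/2}T$. Then $F=\sigma^dN^2/r_0^d$ with $r_0=\min(R_F,N^{1/d})$, and we must show $\langle R\rangle\ge cr_0$. Fix a small $\eta$. If $F\ge\eta N$, then $r_0\le C\sigma N^{1/d}$ and the first argument applies. If $\eta r_0<1$, then for large $N$ we have $\bar R=r_0\le\sqrt T/\eta$ and the second applies. Otherwise (10) and (11) give

$$P(R\le\eta r_0)\le e^{CF}\big(e^{-cN}+e^{-c\eta^{-d}F}\big)\le1/2.$$

This proves (4), (5) and the lower bound in (6), given the four estimates.

We next record the properties of the disorder that we need. Call the linked monomers $t_1<\dots<t_{2M}$ *ends*. They cut the chain into $2M+1$ *strands*, namely $2M-1$ inner strands and two tails. Put $\ell_j=t_{j+1}-t_j$, with $t_0=0$ and $t_{2M+1}=N+1$. The $\ell_j$ form a uniform composition of $N+1$, independent of the pairing of the ends. Counting compositions gives, for distinct indices, $k\le2M$ and integer $t$,

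$$\Pr(\ell_{j_1}=a_1,\dots,\ell_{j_k}=a_k)\le(2/s)^k,\qquad \Pr(\ell_j>t)\le e^{-2t/s}. \tag{12}$$

By Markov's inequality we may therefore assume $\sum_j\ell_j^3\le CMs^3$.

Let $\mathcal G$ be the graph whose vertices are the ends and whose edges are the inner strands and the links. A standard count [10] shows that, for a small absolute constant $\alpha$, every set of $k\le M$ vertices has at least $\alpha k$ boundary edges, with probability tending to one. For $k\le1/\alpha$ this holds because $\mathcal G$ is connected. For larger $k$, at most $2(2eM/\alpha k)^{\alpha k}$ sets have $\alpha k$ or fewer boundary strands. Each has $\alpha k$ or fewer boundary links with probability at most $(e/\alpha)^{\alpha k}(k/2M)^{(1-\alpha)k/2}$. For small $\alpha$ the product is at most $2(k/2M)^{k/4}$, and the sum over $k$ tends to zero as $M\to\infty$.

To prove (8), apply this expansion to the level sets of a real function $f$ on $\mathcal G$ with median zero. It gives $\alpha\sum|f|\le\sum_{\rm edges}|\nabla f|$. Replacing $f$ by $f|f|^{1/2}$ and using Hölder's inequality gives $\sum|f|^{3/2}\le C\sum_{\rm edges}|\nabla f|^{3/2}$, as in [11]. Two monomers of strand $j$ are at most $(2\ell_jH_j)^{1/2}$ apart, where $H_j$ is the bond energy of that strand. With $z$ the coordinatewise median of the ends, we obtain

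$$\sum_j|x_{t_j}-z|^{3/2}\le C\sum_j(\ell_jH_j)^{3/4}+C\sum_{\text{links }\{i,k\}}|x_i-x_k|^{3/2}\le CM^{1/4}\big[(s+b^2)H\big]^{3/4}.$$

Comparing each monomer with an end of its strand, and using Hölder's inequality again,

$$\sum_i|x_i-z|\le C\Big(\sum_j\ell_j^3\Big)^{1/3}\Big(\sum_j|x_{t_j}-z|^{3/2}\Big)^{2/3}+C\Big(H\sum_j\ell_j^3\Big)^{1/2}\le CT\sqrt{NH}.$$

This is (8).

The same expansion gives the upper bound in (6). Let $g=\lceil T/s\rceil\le M$. Attach to strand $j$ a set $I_j$ of $g$ consecutive ends that includes one of its own, and let $X_j$ be their mean position. For a monomer $i$ of that strand, $\langle|x_i-X_j|^2\rangle$ is at most $d$ times the total length of the $g+1$ strands touching $I_j$.

By Cheeger's inequality $\mathcal G$ has a spectral gap. It therefore carries a flow from the uniform distribution on $I_j$ to that on $I_k$ whose squares sum to at most $C/g$. This flow depends only on the pairing. By Thomson's principle, $\langle|X_j-X_k|^2\rangle$ is at most $d$ times its dissipation when each strand has resistance equal to its length and each link has resistance $b^2$. We weight by $\ell_j\ell_k$ and average over the lengths, using $\mathbb E\,\ell_j\ell_k\ell_l\le Cs^3$. The result is

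$$\mathbb E\langle R_G^2\rangle\le C\big[gs+(s+b^2)/g\big]\le CT,$$

and Markov's inequality completes the proof of (6).

The estimates (9) and (10) use a decomposition of $P_0$. Suppose that real functions $h_k$ on the chain satisfy $2H(\sum v_kh_k)\le\sum|v_k|^2$ for all vectors $v_k$. For $\sum f_i=0$, the variance of one coordinate of $\sum f_ix_i$ is $\sup_y[2f\cdot y-2H(y)]$, which is at least $\sum_k(f\cdot h_k)^2$. Hence, modulo translations,

$$x=\psi+\sum_k\xi_kh_k, \tag{13}$$

where the $\xi_k$ are independent standard Gaussian vectors and $\psi$ is an independent centered Gaussian field. Call a linked pair or an unlinked monomer a *bead*. The indicator functions of the beads, divided by $\sqrt8$, are one admissible family.

For (9) we need $J\asymp N/T$ admissible nonnegative functions with $\sum_ih_k(i)\ge cT^{3/2}$, whose supports are disjoint and cover at most half of the chain. If $T$ is bounded, we use $\lfloor N/4\rfloor$ beads. Otherwise we cut the chain into intervals of $w=\lfloor\max(s,b\sqrt s)/8\rfloor$ monomers, and select half of the intervals so that each contains at most $6w/s$ ends. If $b\le\sqrt s$, the selected intervals contain no ends. If $b>\sqrt s$, they contain at most $b^2/w$. In both cases, tent functions of height $c\sqrt w$ on these intervals are admissible.

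At least half of the monomers are left unmoved, so $R(\sum\xi_kh_k)\ge c\sqrt T\,J^{-1}\sum|\xi_k|$. Adding an independent vector to a centered Gaussian cannot increase the probability of a symmetric convex set [12]. Therefore

$$P_0(R\le\eta\sqrt T)\le\Pr\Big(\sum|\xi_k|\le C\eta J\Big)\le(C\eta)^{dJ},$$

which is (9).

For (10) we apply (13) to all beads and choose one monomer from each. Given $\psi$, these monomers are independent. The law of each is a mixture that gives a fixed weight $p=p(d)>0$ to the uniform distribution on the unit lattice cube containing $\psi_i$. Mark the monomers drawn from this component. At least $pN/4$ are marked, except with probability $e^{-cN}$.

Let $k_V$ be the number of marked monomers in the cube $V$. If $R\le r$, then all but $pN/8$ monomers lie in one ball of radius $8r/p$. By the Cauchy–Schwarz inequality,

$$\sum_Vk_V(k_V-1)\ge cN^2/r^d\qquad\text{for }1\le r\le cN^{1/d}.$$

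This condition depends only on $\psi$ and the marks. Given these, insert the marked monomers one at a time. Any $k$ nonoverlapping monomers in a cube exclude a volume at least $c\sigma^dk$ of it. The conditional probability of $E$ is thus at most $\exp[-c\sigma^d\sum_Vk_V(k_V-1)]$, which proves (10).

It remains to prove (11), which is the main step. We construct a trial measure $Q$ that spreads the network over a distance $L=A\bar R$. Here $A\ge16$ is a constant depending only on $d$, to be fixed below. Put

$$n=\lceil T^2/L^2\rceil,\qquad D=nL/T,\qquad\theta=D/\sqrt n.$$

Then $\theta\ge1$ and $n\le T$. If $n\ge2$, then $n\le2T^2/L^2\le2T/A^2$ and $\theta\le\sqrt2$. The definition of $\bar R$ gives

$$\frac{ND^2}{n^2}=A^2F,\qquad \frac{n\sigma^dN}{L^d}\le2A^{-d},\qquad n\sigma^d\theta^{-d}\le A^{-2}. \tag{14}$$

Suppose first that $b\le\sqrt s$, so that $s\le T\le2s$. Set

$$m=\max\big(1,\lfloor s/(512dn)\rfloor\big),\qquad q=\lceil M/m^{d-1}+\sqrt n\,\rceil.$$

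Since $m\ge cT/n$,

$$q\le C\big(Nn^{d-1}/T^d+\sqrt n\big). \tag{15}$$

Call an inner strand *short* if it has at most $s/64$ bonds, and *long* otherwise. Short strands connect the links into clusters. Each link meets at most four strands, so at most $16^j$ trees of $j$ strands pass through it. By (12), its cluster $\mathcal C$ satisfies

$$\Pr(|\mathcal C|>j)\le16^j\,32^{-j}=2^{-j}. \tag{16}$$

A cluster is *large* if it has more than $q$ links, and *small* otherwise.

We now choose $K$ monomers as *anchors*. They cut the chain into *blocks*, and we count both of its anchors as part of a block. The anchors include all ends, the monomers $1$ and $N$, and all monomers on short strands of large clusters. Every other strand, of $\ell$ bonds say, is divided as evenly as possible into $\lceil\ell/n\rceil$ blocks. These have between $n/2$ and $n$ bonds unless $\ell<n$. Every inner strand with $\ell<n$ is short.

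Each anchor receives a *center* in $D\mathbb Z^d$, by a construction modeled on the network embeddings of Kolmogorov and Barzdin [13]. Number the links from zero, cluster by cluster. Send link $k$ to site $\lfloor k/q\rfloor$ along a Hamiltonian path of the grid $\{1,\dots,m\}^{d-1}$, except that a small cluster goes entirely to the site of its first link. Each site receives at most $2q$ links.

At most $4q$ long strands start at any site, and at most $4q$ finish there. By König's edge-coloring theorem they split into $4q$ partial bijections of the grid, which we extend to permutations. Any permutation of this grid can be carried out in at most $(2d-3)m$ rounds, each exchanging the occupants of disjoint pairs of neighboring sites [14]. No rounds are needed if $m=1$. If $m\ge2$, a long strand has at least $8dm$ blocks, so its route is completed before its midpoint.

Number the anchors of an inner strand $0,\dots,k$. In units of $D$, give anchor $j$ the height $\min(j,k-j)$. For $j>k/2$, place it above the site of the strand's final link. For $j\le k/2$, place it above the site reached after $j$ rounds if the strand is long, and above the site of its initial link if the strand is short. The tails rise vertically from their links. This layout has two properties:

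(a) At most $12q$ anchors share a center.

(b) Consecutive centers are within $2D$ of each other. The only exceptions are single bonds, one in each short strand of a large cluster $\mathcal C$, for which the distance is at most $(|\mathcal C|+1)D$.

Very short strands need correlated fluctuations at their two ends. Call an inner strand *tight* if it has fewer than $n$ bonds, joins two different links of a small cluster, and is strictly shorter than every other inner strand at those links. No link meets two tight strands. Group the anchors into *units*. A unit consists of two links joined by a tight strand, or one remaining link, or one remaining anchor. It is a tree on at most four anchors with a common center.

The measure $Q$ is defined by the following independent choices:

- One root anchor in each unit is uniform in the cube of side $D$ about its center.
- Each link vector is uniform in the cube of side $\min(b,D)$ about the origin.
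- The end-to-end vector of a tight strand of $\ell$ bonds is uniform in the cube of side $\theta\sqrt\ell$ about the origin.
- Each block is the linear interpolation of its anchors plus a Gaussian bridge, exactly as under $P_0$ given the anchors.

We bound $Q(E)$ with the Lovász local lemma [15], in the following form. Let finitely many events be determined by independent variables. Suppose that, for each event, the probabilities of all events sharing a variable with it sum to at most $1/4$. Then all the events are avoided with probability at least $\prod_i(1-2p_i)$, where the $p_i$ are their probabilities.

We take one variable for each unit and one for each bridge. A bad event of the first kind is that a given bridge exceeds $\Lambda\sqrt n$ somewhere. Its probability tends to zero as $\Lambda\to\infty$, uniformly in $n$. A bad event of the second kind is that two given blocks, possibly equal, have bridges within this bound and contain a forbidden overlap. Call two blocks *neighbors* if they touch a common unit. A block has at most 16 neighbors, including itself.

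Consider first two monomers in blocks that are not neighbors. The position of the first contains a root variable with coefficient at least $1/2$, and this variable is independent of the second. They therefore overlap with probability at most $C\sigma^dD^{-d}$. By (a), (b) and the bound on the bridges, a block can reach at most $C_\Lambda q$ others. By (14) and (15), these contribute in total at most

$$C_\Lambda qn^2\sigma^dD^{-d}\le C_\Lambda\big(n\sigma^dN/L^d+n\sigma^d\theta^{-d}\big)\le C_\Lambda A^{-2}.$$

Now consider neighboring blocks. For two anchors that are not partners, the difference of positions contains a root variable or a tight-strand vector, so its density is at most $\theta^{-d}$. For any other pair we have $n\ge2$, so $\theta\le\sqrt2$, and we use the bridges. In different blocks, their contribution to the variance is at least $(k+k')/2$, where $k$ and $k'$ are the chain distances to the nearest anchors. Within one block of $\ell$ bonds, it is at least $\min(k,\ell-k)/2$ at chain separation $k$. Since $d\ge3$, the sum over pairs of (variance)$^{-d/2}$ is at most $Cn$. Neighboring blocks thus contribute at most $Cn\sigma^d\theta^{-d}\le CA^{-2}$.

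The constants in these overlap estimates depend only on $d$ and $\Lambda$. We choose $\Lambda$, and then $A$, so that the bad events involving any one block have total probability at most $1/128$. An event sharing a variable with a given event must involve one of at most 32 blocks. The lemma therefore applies, and gives

$$Q(E)\ge Q(\text{no bad event})\ge e^{-K}. \tag{17}$$

To compare $Q$ with $P_0$ we need only consider the anchors. Under $P_0$ their relative positions have density

$$(2\pi)^{-d(K-1)/2}\,\tau^{d/2}e^{-H_A}.$$

Here $H_A$ is the energy of the network of anchors, with stiffness $1/\ell$ for a block of $\ell$ bonds and $b^{-2}$ for a link. By the matrix-tree theorem, $\tau$ is the weighted sum over its spanning trees. If there are $U$ units, one spanning tree containing all their internal edges gives

$$\tau\ge n^{-(U-1)}b^{-2M}\prod_{\rm tight}\ell^{-1}.$$

Under $Q$ the density is at most $D^{-d(U-1)}\min(b,D)^{-dM}\prod_{\rm tight}\ell^{-d/2}$. Since $D\ge\sqrt n$, the ratio of the two densities on the support of $Q$ is at least

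$$e^{-CK-H_A}\min(1,D/b)^{dM}\ge e^{-CK-H_A-CN/n}, \tag{18}$$

where we used $b/D\le\sqrt{s/n}$ and $Ms=N$.

We now bound $K+H_A$ on that support. The links, the tight strands and the blocks of at least $n/2$ bonds number at most $CN/n$. Outside the short strands of large clusters, each has energy at most $C\theta^2$. A short strand of a large cluster has energy at most $CD^2(s+|\mathcal C|^2)$. What remains is a set $\mathcal S$ of non-tight strands with $1\le\ell<n$ bonds, each a tail or part of a small cluster, and each of energy at most $CD^2/\ell$. Hence

$$K+H_A\le CD^2\Big(\frac N{n^2}+W\Big),\qquad W=\sum_{\text{links in large clusters}}(s+|\mathcal C|^2)+\sum_{\mathcal S}\frac1\ell. \tag{19}$$

By (16) and $q\ge\sqrt n$, the first sum in $W$ has expectation at most $CMs\,2^{-q/2}\le CN/n^2$. A strand of $\mathcal S$ that joins two different links is adjacent to one of at most six other inner strands that is no longer than itself. By (12), these strands contribute an expectation of at most

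$$2M\sum_{\ell<n}\frac1\ell\,6\ell\Big(\frac2s\Big)^2\le\frac{CN}{n^2}.$$

The other strands of $\mathcal S$ are tails or join the two ends of one link. The expected number of strands of these two types is three, and which strands they are is independent of the lengths. By (12), the sum of $\ell^{-1/2}$ over those in $\mathcal S$ has expectation at most $C/\sqrt s$. Outside an event of small probability, their sum of $1/\ell$ is therefore at most $C/s\le CN/n^2$.

Markov's inequality now allows us to assume $W\le CN/n^2$. Equations (14) and (17)–(19) then prove (11) for $b\le\sqrt s$.

The case $b>\sqrt s$ is simpler, because the layout can ignore the links. Divide the whole chain as evenly as possible into $\lceil(N-1)/n\rceil$ blocks, and make each anchor its own unit. Put $m=\lceil T/n\rceil$ and $q=\lceil K/m^d\rceil$. Assign the anchors in order, $q$ at a time, to the sites of a Hamiltonian path of $D\{1,\dots,m\}^d$. Then (a), (b) and (15) hold, and so does (17).

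The same comparison of densities shows that, under the measure of the *unlinked* chain, the bad events are all avoided with probability at least $e^{-CF}$. When they are avoided, the chain has diameter at most $CmD\le CL$. Its link energy is then at most $CML^2/b^2\le CF$, because $T\le2b\sqrt s$. Finally, the density of $P_0$ relative to the unlinked chain is at least $\exp(-\text{link energy})$. This proves (11) for $b>\sqrt s$ and completes the proof of the theorem.

The theorem leaves two matters open. In the dilute regime (5), where the exponent of the self-avoiding walk is expected to enter, our bounds do not match. In particular, for fixed $\sigma$ and $M\ll M_c$ we prove $\varphi\le C\sigma^d$, but not $\varphi\to0$. Also, for $\sigma>0$ the upper bounds concern $R$, and only the lower bounds carry over to $R_G$. Outside the dilute regime, the order of the size is determined, and the number and stiffness of the constraints enter it only through the single chain length $T=N/M+b\sqrt{N/M}$.
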